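# A short proof of the comparison principle on finite measures, and a necessary correction to its statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekren, He, Lan and Tan state a comparison principle for semicontinuous viscosity solutions on the space of finite measures with finite second moment. As printed, the statement is false: we give a Hamiltonian satisfying its hypotheses that has two bounded classical solutions with the same terminal value. The cause is that the hypotheses control the first moment, while the state space requires the second. Once the two moments are matched, in either direction, we prove the principle in one page. The proof needs no Ishii-type lemma, takes a single limit, and removes the growth assumption on the solutions.

## 1. Background and results

### Notation

For $p\ge1$, let $\mathcal M_p$ be the set of finite nonnegative measures on $\mathbb R^d$ with finite $p$-th moment, with the topology of weak convergence. Put
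$$\Theta_p=[0,T]\times\mathcal M_p,\qquad q_p(x)=(1+|x|^2)^{p/2},\qquad |m|=m(\mathbb R^d).$$
Points of $\Theta_p$ are written $\theta=(t,m)$ and $\iota=(s,n)$.

Fix $\lambda>d/2+2$; this covers the value used in [1]. With $\hat m(k)=(2\pi)^{-d/2}\int e^{ik\cdot x}\,m(dx)$, set
$$\rho(m,n)^2=\int\frac{|\hat m(k)-\hat n(k)|^2}{(1+|k|^2)^\lambda}\,dk,\qquad d_F(\theta,\iota)^2=|t-s|^2+\rho(m,n)^2 .$$
The function $d_F$ vanishes only on the diagonal, and it is continuous by dominated convergence. Moreover,
$$\rho(m,n)^2=\langle m-n,K*(m-n)\rangle,\qquad K(x)=(2\pi)^{-d}\int\frac{\cos(k\cdot x)}{(1+|k|^2)^\lambda}\,dk,$$
and $K\in C_b^2$.

Write $D$ for the linear functional derivative, so that $D\varphi(t,m)(x)$ is the right derivative of $h\mapsto\varphi(t,m+h\delta_x)$ at $0$. The derivatives of $\rho(m,n)^2/2\varepsilon$ in $m$ and in $n$ are $\kappa$ and $-\kappa$, where
$$\kappa=\varepsilon^{-1}K*(m-n).$$

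The equation is
$$-\partial_tu-G(\theta,Du)=0\qquad(t<T),\tag{E}$$
where $G(\theta,f)$ abbreviates the $G(\theta,\nabla f,\nabla^2f,f)$ of [1].

### The known statement

Let $|f|_l=\sup_x|f(x)|/(1+|x|)$. Assumption 3.1 of [1] asks for a constant $L_G$ and a modulus $\omega$ such that, for $t,s<T$, $\varepsilon>0$ and arguments of linear growth,
$$|G(\theta,f)-G(\theta,\tilde f)|\le L_G\,\langle m,1+|x|\rangle\sum_{j=0}^2|\nabla^j(f-\tilde f)|_l,\tag{i}$$
$$G(\theta,\kappa)-G(\iota,\kappa)\le\omega\Big((1+|m|)\big(\varepsilon^{-1}d_F(\theta,\iota)^2+d_F(\theta,\iota)\big)\Big)\,\langle m+n,1+|x|\rangle.\tag{ii}$$

The main theorem of [1] is the following.

> **Printed statement** ([1, Theorem 3.2]). Assume (i) and (ii). Let $u,-v$ be upper semicontinuous on $\Theta_2$, with $|u|+|v|<C(1+|m|)$. If $u$ is a viscosity subsolution, $v$ is a viscosity supersolution, and $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$.

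### Viscosity solutions

On $\Theta_p$ we use only the test functions
$$\varphi(\theta)=c\,d_F(\theta,\iota)^2+F\big(t,|m|,\langle m,q_p\rangle\big),\qquad c\in\mathbb R,\ \iota\in\Theta_p,\ F\text{ smooth}.$$
Thus $G(\theta,\cdot)$ need only be defined on $C_b^2+\mathbb Rq_p$.

We call $u$ a *subsolution* if $\partial_t\varphi+G(\theta,D\varphi)\ge0$ at every global maximum point $\theta$ of $u-\varphi$ with $t<T$. *Supersolutions* are defined with minima and the reverse inequality. A definition with more test functions, or with local extrema, is more restrictive, so Theorem 1 applies to it as well.

The proof in [1] also tests with a moment and with the mass, although the definition printed there excludes them. Section 4 shows that such test functions are unavoidable, and that those used in [1] suffice on $\mathcal M_1$.

### What is new

In place of (i), we need a Lipschitz bound in one direction only: for some $L>0$,
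$$|G(\theta,f+cq_p)-G(\theta,f)|\le L|c|\,\langle m,q_p\rangle\qquad(t<T,\ f\in C_b^2,\ c\in\mathbb R).\tag{A$_p$}$$
Condition (i) implies (A$_1$), because $q_1,\nabla q_1,\nabla^2q_1$ have at most linear growth and $1+|x|\le2q_1$.

**Theorem 1.** *Let $p\ge1$, and let $G$ satisfy (A$_p$) and (ii) on $\Theta_p$. Let $u,-v:\Theta_p\to\mathbb R$ be upper semicontinuous, with $u$ a subsolution and $v$ a supersolution of (E). If $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$ on $\Theta_p$.*

No growth condition is imposed on $u$ or $v$. The theorem contains two corrections of the printed statement.

* **Keeping the hypotheses ($p=1$).** Comparison holds under (i) and (ii), unchanged, with $\mathcal M_1$ in place of $\mathcal M_2$.
* **Keeping the space ($p=2$).** Comparison holds on $\mathcal M_2$ with (A$_2$) in place of (i), when the second moment is admitted in test functions.

Condition (A$_2$) is automatic for the branching Hamiltonians that motivate [1]. These have the form
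$$G(\theta,f)=\inf_\alpha\big\langle m,\ \ell^\alpha_\theta+b^\alpha_\theta\cdot\nabla f+\tfrac12\operatorname{Tr}(a^\alpha_\theta\nabla^2f)+\Gamma^\alpha_\theta f\big\rangle$$
with uniformly bounded coefficients, and $|\nabla q_p|+|\nabla^2q_p|\le C_pq_p$. We do not otherwise revisit the control application.

Theorem 1 is not literally the printed statement, and that statement cannot be proved.

**Theorem 2.** *For every $d\ge1$ and $T>0$, there is a $G$ satisfying (i) and (ii), and a classical solution $u:\Theta_2\to[0,1]$ of (E), such that $u(T,\cdot)=0$ and $u\not\equiv0$. Both $u$ and $0$ are viscosity solutions in the sense of [1]. They remain so if test functions with derivatives of linear growth are admitted. Hence the printed statement is false.*

### Earlier proofs and credit

Doubling of variables with $\rho$, and moment penalization in this setting, come from Soner and Yan [2]. They were developed for second-order equations on probability measures in [3, 4, 5, 6]. The weight $e^{-Lt}$ on the moment appears in [1] and [6], and [6] uses a quadratic Lipschitz condition analogous to (A$_2$) on $\mathcal P_2(\mathbb R)$. Unbounded solutions on Wasserstein spaces are treated by a different method in [7].

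The only earlier argument I know for the present statement is that of [1], which follows [5]. It proves an Ishii-type lemma with auxiliary functionals, perturbs $u$ into a strict subsolution, adds a penalty in the first moment and the squared mass, and estimates the resulting errors. It has two gaps:

* Lemma 3.1 there asserts that sets defined by a first-moment bound are compact in $\mathcal M_2$. They are not: the truncations of the measure $\nu$ in Section 3 converge to a limit outside $\mathcal M_2$.
* The final choice $L\ge2L_G(C+2c_\delta)$ is circular, because the mass bound $c_\delta$ depends on $L$.

Our simplification rests on one observation: *every smooth function of $e^{-Lt}(1+\langle m,q_p\rangle)$ with positive derivative is a strict barrier, with the same $L$.* One such function provides compactness, strictness and control of arbitrary growth. This is the cone-of-dependence idea of the finite-dimensional theory [8, 9]. Since (E) is of first order in $m$, freezing one variable then replaces the Ishii-type lemma. The only outside theorem we use, beyond elementary Fourier analysis, is Prokhorov's: a tight family of measures with bounded mass is relatively compact.

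## 2. Proof of Theorem 1

Write $q=q_p$, and suppose that $u(\theta_0)>v(\theta_0)$ for some $\theta_0$.

**Step 1: the barrier.** Let
$$\vartheta(t,m)=e^{-Lt}\big(1+\langle m,q\rangle\big).$$
This function is lower semicontinuous on all finite measures, and it is finite exactly on $\Theta_p$. By Prokhorov's theorem, its sublevel sets are compact subsets of $\Theta_p$. The upper semicontinuous functions $u$ and $-v$ are bounded above on each of them. Hence there is a smooth nondecreasing $g\ge1$ with
$$u\le g(\vartheta),\qquad -v\le g(\vartheta).$$
Set
$$P=\beta\,\vartheta\,g(\vartheta)>0,$$
where $\beta>0$ is fixed so small that $2P(\theta_0)<u(\theta_0)-v(\theta_0)$.

Put $\sigma=\beta e^{-Lt}\big(g(\vartheta)+\vartheta g'(\vartheta)\big)\ge\beta e^{-LT}$. Then
$$DP=\sigma q,\qquad \partial_tP=-L\sigma\big(1+\langle m,q\rangle\big).$$
By (A$_p$), for $t<T$ and $f\in C_b^2$,
$$\partial_tP(\theta)+\big|G(\theta,f\pm DP(\theta))-G(\theta,f)\big|\le-\gamma,\qquad\gamma:=\beta Le^{-LT}>0.\tag{1}$$

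**Step 2: doubling.** Both $u-P$ and $-v-P$ are at most $g(\vartheta)(1-\beta\vartheta)$. This quantity is bounded above and tends to $-\infty$ as $\vartheta\to\infty$. Therefore the upper semicontinuous function
$$\Phi(\theta,\iota)=(u-P)(\theta)-(v+P)(\iota)$$
is bounded above, and the set $\{\Phi\ge0\}$ is compact.

It follows that $\Phi-d_F^2/2\varepsilon$ attains its global maximum $S_\varepsilon\ge\Phi(\theta_0,\theta_0)>0$ at a point $(\theta_\varepsilon,\iota_\varepsilon)$ of this compact set. The numbers $S_\varepsilon$ are bounded and monotone in $\varepsilon$, so they converge as $\varepsilon\downarrow0$. As in [10, Section 3], evaluating $\Phi-d_F^2/4\varepsilon$ at $(\theta_\varepsilon,\iota_\varepsilon)$ gives
$$\frac{d_F(\theta_\varepsilon,\iota_\varepsilon)^2}{4\varepsilon}\le S_{2\varepsilon}-S_\varepsilon\longrightarrow0.\tag{2}$$

Along a sequence $\varepsilon\to0$, the points $\theta_\varepsilon$ and $\iota_\varepsilon$ therefore have a common limit $\bar\theta=(\bar t,\bar m)$. Upper semicontinuity gives $\Phi(\bar\theta,\bar\theta)>0$. Since $P>0$, we get $u(\bar\theta)>v(\bar\theta)$, and so $\bar t<T$. Thus both time coordinates are less than $T$ for small $\varepsilon$ in this sequence.

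**Step 3: the contradiction.** For such $\varepsilon$, write $\theta=(t,m)$ and $\iota=(s,n)$ for $\theta_\varepsilon$ and $\iota_\varepsilon$. The function $u-P-d_F(\cdot,\iota)^2/2\varepsilon$ has a global maximum at $\theta$. The function $v+P+d_F(\theta,\cdot)^2/2\varepsilon$ has a global minimum at $\iota$. Hence
$$\frac{t-s}\varepsilon+\partial_tP(\theta)+G\big(\theta,\kappa+DP(\theta)\big)\ \ge\ 0\ \ge\ \frac{t-s}\varepsilon-\partial_tP(\iota)+G\big(\iota,\kappa-DP(\iota)\big).$$
Subtracting, and using (1) at $\theta$ and at $\iota$, we obtain
$$2\gamma\le G(\theta,\kappa)-G(\iota,\kappa).$$
On $\{\Phi\ge0\}$ both $\vartheta(\theta)$ and $\vartheta(\iota)$ are bounded, so $|m|$ and $\langle m+n,1+|x|\rangle$ are bounded independently of $\varepsilon$. By (ii) and (2), the right side has $\limsup\le0$. This contradicts $\gamma>0$. $\qquad\blacksquare$

The remaining sections are not used in this proof. They explain why the statement had to be corrected.

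## 3. Proof of Theorem 2

We build a linear equation whose characteristics $m+t\nu$ stay in $\mathcal M_1$ but leave $\mathcal M_2$ immediately.

**Coordinates.** Let $x_0=0$ and $x_j=2^je_1$ for $j\ge1$. Take a smooth $\zeta$ with compact support in the open unit ball, with $0\le\zeta\le1$ and $\zeta(0)=1$. Define
$$y_j(m)=4^j\langle m,\zeta(\cdot-x_j)\rangle\quad(j\ge0),\qquad\nu=\sum_{j\ge1}4^{-j}\delta_{x_j}.$$
Each $y_j$ is linear, nonnegative and weakly continuous. The bumps $\zeta(\cdot-x_j)$ have disjoint supports, and
$$\langle\nu,1+|x|\rangle=\tfrac43,\qquad y_0(\nu)=0,\qquad y_j(\nu)=1\quad(j\ge1).\tag{3}$$
For $j\ge1$ we have $|x|\ge2^{j-1}$ on the $j$-th support, so
$$\sum_{j\ge1}y_j(m)\le4\langle m,|x|^2\rangle<\infty\qquad(m\in\mathcal M_2).\tag{4}$$

**The Hamiltonian.** Take a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Set
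$$G(t,m,f)=\chi(y_0(m))\,\langle\nu,f\rangle.$$
Since $\chi(y_0(m))\le y_0(m)\le|m|$, condition (i) holds with $L_G=4/3$.

Fourier inversion and the Cauchy–Schwarz inequality give
$$|y_0(m)-y_0(n)|\le\|\zeta\|_{H^\lambda}\,\rho(m,n),\qquad\|\kappa\|_\infty\le K(0)^{1/2}\rho(m,n)/\varepsilon.$$
Therefore
$$|G(\theta,\kappa)-G(\iota,\kappa)|\le C\rho(m,n)^2/\varepsilon.$$
The left side vanishes unless $|m|+|n|\ge1$. So (ii) holds with $\omega(r)=Cr$.

**The solution.** On $\Theta_2$, define
$$u(t,m)=\chi\big(y_0(m)-2\big)\prod_{j\ge1}\chi\Big(j\big(y_j(m)+T-t\big)\Big).$$

Near a point with $t<T$, all but finitely many factors are identically $1$, because $y_j\ge0$.

At a point $(T,m)$, (4) and the divergence of $\sum1/j$ give an index $j\ge1$ with $j\,y_j(m)<1$. The $j$-th factor, and hence $u$, vanishes in a neighbourhood of $(T,m)$.

Thus $u(T,\cdot)=0$, and near every point of $\Theta_2$ the function $u$ is a smooth function of $t$ and finitely many $y_j$. In particular, $u$ is weakly continuous and of class $C^{1,2}$ in the sense of [1], with $Du(t,m)\in C_c^\infty$.

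For $j\ge1$, the $j$-th factor depends only on $y_j-t$. By (3),
$$\langle\nu,Du\rangle=\sum_{j\ge1}\partial_{y_j}u=-\partial_tu.$$
Where $y_0\ge2$, this is (E). Where $y_0<2$, the function $u$ vanishes locally, and (E) holds trivially.

Finally, take an integer $J\ge2/T$ and put $m_0=4\delta_0+2\sum_{j=1}^J4^{-j}\delta_{x_j}$. Every factor equals $1$ at $(0,m_0)$, so $u(0,m_0)=1$.

**The viscosity property.** Let $w$ be either of the classical solutions $u$ and $0$. Suppose $w-\varphi$ has a local maximum at $\theta=(t,m)$ with $t<T$, where $D\varphi(\theta)$ has at most linear growth. Compare with $(t+h,m)$ and with $(t,m+h\delta_x)$, and let $h\downarrow0$. This gives
$$\partial_t\varphi\ge\partial_tw,\qquad D\varphi(x)\ge Dw(x)\quad\text{for all }x.$$
Since $G$ is nondecreasing in $f$,
$$\partial_t\varphi+G(\theta,D\varphi)\ge\partial_tw+G(\theta,Dw)=0.$$
At a local minimum all these inequalities are reversed. So $u$ and $v=0$ satisfy every hypothesis of the printed statement, but $u(0,m_0)>v(0,m_0)$. $\qquad\blacksquare$

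## 4. The test functions

### 4.1 The printed class must be enlarged

The definition in [1] requires $D\varphi(\theta)\in H^{\lambda+2}\subset L^2$. If $(T-t)|m|-\varphi$ had a local maximum with $t<T$, adding $h\delta_x$ would give $D\varphi(x)\ge T-t$ for all $x$. This is impossible in $L^2$.

With that class, $(T-t)|m|$ is therefore vacuously a subsolution of every equation, and its negative is a supersolution. Comparison then fails for every $G$, on every $\mathcal M_p$. This is only a slip in the definition, but Theorem 2 shows that repairing it does not rescue the printed statement.

On $\mathcal M_2$, test functions whose derivatives grow linearly, locally uniformly in $m$, are also too few for every $G$. To see this, consider the bounded continuous function
$$w(m)=\sum_{j\ge1}j^{-2}\min\{1,y_j(m)\}.$$
By (4), adding $4^{-j}\delta_{x_j}$ to $m$ raises $w$ by at least $j^{-2}/2$ for large $j$. It changes such a test function by only $O(2^{-j})$. So $(T-t)w$ is vacuously a subsolution, and its negative is a supersolution. This is why the case $p=2$ of Theorem 1 tests with the second moment.

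### 4.2 On $\mathcal M_1$, the test functions used in [1] suffice

The penalty in the proof in [1] is a linear combination of $\langle m,q_1\rangle$ and $|m|^2$ with time-dependent coefficients. Under the hypotheses of [1], we need no other nonlinear function of the moment or the mass.

**Proposition 3.** *Let $p=1$, and assume (i), (ii) and $|u|+|v|\le C(1+|m|)$. Then Theorem 1 remains true if the viscosity inequalities are required only for*
$$F=a_0(t)+a_1(t)\langle m,q_1\rangle+a_2(t)|m|^2.$$

*Proof.* Write $q=q_1$. By (i), there is $L>0$ such that, for all constants $c,c'$,
$$|G(\theta,f+cq+c')-G(\theta,f)|\le L(|c|+|c'|)\langle m,q\rangle.$$
Run the proof of Section 2 with
$$P=\beta e^{-Lt}\big(1+\langle m,q\rangle\big)+\beta e^{-Nt}\big(1+|m|^2\big).$$
First choose $\beta>0$ so that $2P(\theta_0)<u(\theta_0)-v(\theta_0)$ for $N=0$, and hence for every $N\ge0$. Then put
$$C_1=3Ce^{LT}/\beta,\qquad N=4LC_1.$$
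By the growth bound, $u-P$ and $-v-P$ are at most a constant minus $\beta\vartheta$. So Step 2 applies unchanged.

At the maximizers, $\Phi>0$ gives
$$\beta e^{-LT}\langle m+n,q\rangle\le C(2+|m|+|n|).$$
Since $m$ and $n$ have a common weak limit, their masses eventually differ by at most $1$. Then
$$\langle m,q\rangle\le C_1(1+|m|),\qquad\langle n,q\rangle\le C_1(1+|n|).$$
At $\theta_\varepsilon$, the left side of (1) is therefore at most
$$-\beta Le^{-Lt}+\beta e^{-Nt}\big(2L|m|\langle m,q\rangle-N(1+|m|^2)\big)\le-\gamma,$$
because $|m|(1+|m|)\le2(1+|m|^2)$. The same holds at $\iota_\varepsilon$. Step 3 uses (1) only at these two points, so it gives the contradiction. $\qquad\blacksquare$
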